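\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\Ck{\mathcal{C}_\kappa}
\def\Ecal{\mathcal{E}}
\def\Fcal{\mathcal{F}}
\def\Gcal{\mathcal{G}}
\def\Mcal{\mathcal{M}}
\def\Ncal{\mathcal{N}}
\def\Wcal{\mathcal{W}}
\def\eps{\varepsilon}
\def\ind#1{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Nearly unstable Hawkes processes with inhibition:\\ scaling limit and optimal exponent of convergence}
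\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove and quantify a scaling limit for nearly unstable Hawkes processes that are nonlinear and whose kernel changes sign. We assume that the kernel decays exponentially and that a deterministic convolution equation has only constant bounded solutions on the negative half-line. A Fourier criterion ensures the latter and allows arbitrarily strong inhibition. The rescaled intensity converges to the same Cox--Ingersoll--Ross process as in the linear case, but not always at the same speed. If $\mu$ is the baseline and $m$ the first moment of the kernel, the $1$-Wasserstein distance for the supremum norm is at most $CT^{-\min(2\mu m,1/2)}\ln T$, and we give lower bounds with the same exponent. When $2\mu m<1/2$, any inhibition, however weak, makes the counting process converge at the exact order $T^{-2\mu m}$. We also show that, at the critical point itself, the intensity tends to infinity if and only if $2\mu m>1$.
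\end{abstract}

\section{Introduction}

A Hawkes process $H$ \cite{Hawkes} is a counting process in which every event modifies the rate of the later ones. In the nonlinear form of Br\'emaud and Massouli\'e \cite{BM}, its intensity is
\[
\lambda_t=F\Big(\int_{(0,t)}\phi(t-s)\,dH_s\Big),\qquad t>0,
\]
for a link function $F:\RR\to\RR_+$ and a kernel $\phi:\RR_+\to\RR$. The process is linear when $\phi\ge0$ and $F(y)=\mu+y$ on $\RR_+$. Negative values of $\phi$ model inhibition, and the usual links are then $F(y)=(\mu+y)^+$ and $F(y)=\ln(1+e^{\mu+y})$. This article describes such processes when the integral of the kernel is close to the critical value $1$.

\subsection{Limit theorems near the critical point}

For linear processes the scaling limit is known. Consider the kernel $a_T\phi$, where $\phi$ is a light-tailed probability density and $a_T=1+\alpha/T$. Jaisson and Rosenbaum \cite{JR15} showed for $\alpha<0$ that the rescaled intensity $(\lambda_{tT}/T)_{t\in[0,1]}$ converges in law to a Cox--Ingersoll--Ross (CIR) process. Horst and Xu \cite{HX} treated $\alpha=0$, with a logarithmic rate for some linear functionals. Liu, Xu and Zhang \cite{LXZ} obtained the limit of the counting process for $\alpha>0$. Coutin, Massat and R\'eveillac \cite{CMR}, whose work is our starting point, quantified the three cases together. They built a coupling for which the mean square of the uniform distance is at most $C/\ln T$. All these results use the linearity of the model, through the resolvent of the kernel or through the Laplace functional.

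For nonlinear processes, functional limit theorems have been developed away from the critical point. Zhu \cite{Zhu} proved a functional central limit theorem under a contraction condition, and Massat \cite{Massat} gave a rate of convergence for nonlinear marked processes. For signed kernels, Costa, Graham, Marsalle and Tran \cite{CGMT} and Cattiaux, Colombani and Costa \cite{CCC} proved laws of large numbers and central limit theorems. They assume $\|\phi^+\|_1<1$ and dominate $H$ by the linear process with kernel $\phi^+$. Beyond this condition, stability has been established for a two-population model by Raad and L\"ocherbach \cite{RL}, and for discrete-time models with memory of length two or three by Costa, Maillard and Muraro \cite{CMM2,CMM3}. The classification in \cite{CMM2} leaves out the boundary of the stability region.

Neither approach reaches a signed kernel with $\int\phi=1$. The resolvent no longer gives a closed equation for the intensity. Moreover $\|\phi^+\|_1=1+\|\phi^-\|_1>1$, so the dominating process grows exponentially. To our knowledge, even the convergence in law was unknown in this case.

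\subsection{Our contribution}

Let $\Lambda^T_t:=\lambda_{tT}/T$ be the rescaled intensity of the process with kernel $a_T\phi$. Here $\phi$ is signed, $\int\phi=1$, $m:=\int t\phi(t)\,dt>0$, and the link is close to $(\mu+y)^+$. We address two questions.

\begin{center}
\textit{Does the diffusion limit survive inhibition?}
\end{center}
It can fail (Remark \ref{rem:fail}). We prove that it holds for every $\alpha\in\RR$ as soon as the bounded solutions of $x=(\phi*x)^+$ on $(-\infty,0]$ are constant. This is the case when $\int\phi(t)\cos(\omega t)\,dt<1$ for all $\omega\ne0$, which puts no bound on $\|\phi^-\|_1$. The limit $X$ is the CIR process of the linear theory and depends on $\phi$ only through $m$.

\begin{center}
\textit{How fast is the convergence?}
\end{center}
The answer involves $\gamma:=2\mu m$. The error is at most $CT^{-\min(\gamma,1/2)}\ln T$, and this exponent is optimal in the sense of Table \ref{tab}. The exponent $\gamma$ is created by the nonlinearity: for a linear process our bound has exponent $1/2$ for every $\mu$ (Remark \ref{rem:linear}). Its origin is as follows. The nonlinearity acts only when the intensity is of order one, and there it adds events, like an extra immigration. For $\gamma<1$ the process spends a time of order $T^{1-\gamma}$ in that region, and this must be compared with the total immigration $\mu T$.

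\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
$\Wcal_1(\Lambda^T,X)$ & Upper bound & Lower bound\\ \hline
Linear, $\phi\ge0$ \cite{CMR} & $(\ln T)^{-1/2}$ & \\ \hline
Nonlinear, $\gamma<1/2$ (Theorem \ref{thm:main}) & $T^{-\gamma}\ln T$ & $T^{-\gamma}$\\ \hline
Nonlinear, $\gamma\ge1/2$ (Theorem \ref{thm:main}) & $T^{-1/2}\ln T$ & $T^{-1/2}$ if $m|\phi(0)|\ne1$\\ \hline
\end{tabular}
\caption{Bounds on the distance between the rescaled intensity and its limit, up to constants}
\label{tab}
\end{table}

For the counting process and $\gamma<1/2$ the logarithm disappears, and the exact order is $T^{-\gamma}$ (Corollary \ref{cor:count}). The parameter $\gamma$ also decides whether the critical process is recurrent or transient (Theorem \ref{thm:dich}).

The proof has three ingredients.
\begin{itemize}
\item We show that the whole recent past of the process is described by one scalar semimartingale $Z$, up to an error of the size of the noise. This is a state space collapse in the sense of queueing theory \cite{Bramson}. We derive it from our assumption on $x=(\phi*x)^+$ by a blow-up argument of the kind used for elliptic equations \cite{Simon}.
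\item We measure the extra immigration with Lyapunov functions of Lamperti type \cite{Lamperti}.
\item We remove the descendants of the extra immigration, in the spirit of the additivity of squared Bessel processes \cite{SW}. We then couple what remains with $X$ through a time change and the Koml\'os--Major--Tusn\'ady theorem, following Kurtz \cite{Kurtz}. The drift $\mu$ keeps the two time scales within $C\ln T$ of each other. This takes the place of the Yamada functions, which are the source of the logarithmic rate in \cite{CMR}.
\end{itemize}

Section \ref{sec:prelim} contains the model, the assumptions and the statements of two key estimates. The coupling is built in Section \ref{sec:coupling}. The main results are stated and proved in Section \ref{sec:main}. The proofs of the key estimates are collected in Section \ref{sec:lemmata}.

\section{Notations and preliminaries}\label{sec:prelim}

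\subsection{Notations}

We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. We fix $\kappa>0$ and denote by $\Ck$ the set of $C^1$ functions $g:\RR_+\to\RR$ such that $\sup_te^{\kappa t}(|g(t)|+|g'(t)|)<\infty$. For a process $H$ of finite variation and a function $x$ defined on $(-\infty,t]$, we set
\[
g\star H(t):=\int_{(0,t]}g(t-s)\,dH_s,\qquad g*x(t):=\int_0^\infty g(s)x(t-s)\,ds .
\]
Processes are extended by $0$ to negative times. The Fourier transform is $\widehat g(\omega)=\int e^{i\omega t}g(t)\,dt$.

For two c\`adl\`ag processes on $[0,1]$, $\Wcal_1$ is the infimum over all couplings of the expected uniform distance. For real random variables it is the usual $1$-Wasserstein distance.

The constants $C,c>0$ may change from line to line. They may depend on the parameters $\phi,F,\alpha$ below, but never on $T$ or on time. All statements are for $T\ge T_0$, where $T_0$ is such a constant. We put $K:=\ln T$.

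\subsection{Hawkes processes with inhibition}

\begin{assumption}\label{ass:A}
The kernel $\phi$ belongs to $\Ck$, with $\int_0^\infty\phi=1$ and $m:=\int_0^\infty t\phi(t)\,dt>0$. The link $F$ is continuous and, for some $\mu>0$,
\[
0\le F(y)-(\mu+y)^+\le\frac{C}{1+y^+},\qquad y\in\RR .
\]
\end{assumption}

Both links of the introduction satisfy this condition. We say that the model is \emph{genuinely nonlinear} if $\phi$ takes a negative value or if $F(0)>\mu$.

Let $N$ be a Poisson measure on $\RR_+^2$ with Lebesgue intensity, and let $(\Fcal_t)$ be its augmented history. Fix $\alpha\in\RR$ and put $a=a_T:=1+\alpha/T$. The values $\alpha=-1,0,1$ give the three regimes of \cite{CMR}.

\begin{definition}
The Hawkes process $H=H^T$ is the solution of
\[
H_t=\iint_{(0,t]\times\RR_+}\ind{\theta\le\lambda_{s-}}N(ds,d\theta),\qquad \lambda_t=F(aY_t),\qquad Y:=\phi\star H .
\]
We set $M_t:=H_t-\int_0^t\lambda_s\,ds$ and $\Lambda^T_t:=\lambda_{tT}/T$.
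\end{definition}

The solution is built jump by jump. Since $\lambda\le C(1+H)$, it is dominated by a linear birth process, so $H_t$ has finite moments of all orders. We use the right-continuous version of $\lambda$, which does not affect the distances considered here.

\begin{assumption}\label{ass:B}
Every bounded measurable function $x:(-\infty,0]\to\RR_+$ such that $x(t)=(\phi*x(t))^+$ for all $t\le0$ is constant.
\end{assumption}

The following criterion is of the type used for Volterra equations with kernels of positive type \cite{GLS}. It is proved in Subsection \ref{sub:det}.

\begin{prop}\label{prop:freq}
Let $\phi\in\Ck$ satisfy $\int\phi=1$ and $\re\widehat\phi(\omega)<1$ for all $\omega\ne0$. Then $m>0$ and Assumption \ref{ass:B} holds.
\end{prop}

\begin{remark}
Every probability density in $\Ck$ satisfies the criterion. So does $\phi(t)=(1+r)e^{-t}-2re^{-2t}$ for all $r>1$, since
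\[
\re\widehat\phi(\omega)=\frac{1+r}{1+\omega^2}-\frac{4r}{4+\omega^2}\le\frac1{1+\omega^2}.
\]
This kernel describes a refractory period followed by excitation. Its inhibitory mass $\|\phi^-\|_1=(r-1)^2/(4r)$ takes every positive value as $r$ varies.
\end{remark}

\paragraph{The limit process.} Let $W$ be a Brownian motion and let $X$ solve
\begin{equation}\label{eq:CIR}
mX_t=\int_0^t(\mu+\alpha X_s)\,ds+\int_0^t\sqrt{X_s}\,dW_s,\qquad t\ge0 .
\end{equation}
We set
\[
\gamma:=2\mu m,\qquad\bar\gamma:=\min(\gamma,1/2).
\]
Recall that $\sup_{s\le t}X_s$ has moments of all orders. For $t>0$, $X_t$ has the Gamma law with shape $\gamma$ and scale $\frac1{2m^2}\int_0^te^{\alpha s/m}ds$.

\paragraph{The slow variable.} Put $\Phi(t):=\int_t^\infty\phi$. Then $\Phi\in\Ck$, $\Phi(0)=1$ and $\int\Phi=m$. Define
\[
Z:=\frac1m\,\Phi\star H,\qquad \ell_t:=\lambda_t-\mu-aY_t\ge0,\qquad L_t:=\int_0^t\ell_s\,ds .
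\]
We call $L$ the \emph{excess immigration}. It vanishes for a linear process. Since $\Phi'=-\phi$, we have $m\,dZ=dH-Y\,dt$, that is
\begin{equation}\label{eq:Z}
m\,dZ_t=dM_t+\Big(\mu+\ell_t+\frac\alpha TY_t\Big)dt=dH_t+\frac{\mu+\ell_t-\lambda_t}{a}\,dt .
\end{equation}
Our first key estimate says that every local average of $H$ is close to $Z$. It is proved in Subsection \ref{sub:collapse}.

\begin{prop}\label{prop:collapse}
Under Assumptions \ref{ass:A} and \ref{ass:B}, there exist a constant $\beta\in(0,\kappa/2]$, a measurable process $R\ge1$ and an event $\Gcal_0$ with the following properties.
\begin{itemize}
\item[(i)] For $g\in\Ck$, $t\ge0$ and $-\infty<s\le t$,
\[
|\lambda_s-Z_t|+\Big|g\star H(s)-Z_t\int_0^\infty g\Big|\le C_g\,e^{\beta(t-s)}R_t .
\]
\item[(ii)] For $p\ge2$, $\EE\sup_{t\le T}(\lambda_t+|Z_t|)^p\le C_pT^p$. For $t\le T$, $\EE R_t\le C\sqrt T$ and $\EE\ell_t\le C$.
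\item[(iii)] $\PP(\Gcal_0^c)\le CT^{-2}$ and, on $\Gcal_0$, for all $t\le T$,
\[
R_t^2\le CK(K+Z_t^+),\qquad \ell_t+Z_t^-\le CK,\qquad Z_t\le T^2 .
\]
\end{itemize}
\end{prop}

The second one gives the size of the excess immigration. It is proved in Subsection \ref{sub:excess}.

\begin{prop}\label{prop:excess}
Under Assumptions \ref{ass:A} and \ref{ass:B}:
\begin{itemize}
\item[(i)] $\EE L_T\le CT^{1-\bar\gamma}$;
\item[(ii)] if $\gamma<1/2$ and the model is genuinely nonlinear, then $\EE L_{T/2}\ge cT^{1-\gamma}$.
\end{itemize}
\end{prop}

\section{Coupling between $H$ and the CIR process}\label{sec:coupling}

Assumptions \ref{ass:A} and \ref{ass:B} are in force in this section.

\subsection{Construction of $X$}

We first split $Z$ into a part generated by the baseline and a part generated by $L$. By Proposition \ref{prop:collapse}, we can fix constants $b_1,b_2$ such that, with $K_1:=b_1K$ and $S:=Z+K_1$, we have on $\Gcal_0$
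\[
S_t\ge K+Z_t^+\quad\text{and}\quad\lambda_t\le b_2S_t,\qquad t\le T .
\]
Let $\tau:=T\wedge\inf\{t:S_t<K\text{ or }\lambda_t>b_2S_t\}$, so that $\tau=T$ on $\Gcal_0$. Before $\tau$, put $q:=\lambda/S\le b_2$. On $[0,\tau]$ we define $U$ and $D$ by $U_0=K_1$, $D_0=0$ and
\begin{equation}\label{eq:split}
m\,dU_t=dH^U_t+\frac{\mu-q_tU_t}{a}\,dt,\qquad m\,dD_t=d(H-H^U)_t+\frac{\ell_t-q_tD_t}{a}\,dt,
\end{equation}
where
\[
H^U_t:=\iint_{(0,t\wedge\tau]\times\RR_+}\ind{\theta\le q_{s-}U_{s-}}N(ds,d\theta).
\]
Between jumps these are linear equations which preserve nonnegativity. By \eqref{eq:Z}, $U+D$ and $S$ solve the same linear equation. An induction on the jumps then shows that
\[
U\ge0,\qquad D\ge0,\qquad U+D=S,
\]
and that every point of $H^U$ is a point of $H$. Up to time $\tau$, the counting process $H-H^U$ has intensity $qD$.

\begin{lem}\label{lem:D}
We have $\sup_t\EE D_{t\wedge\tau}\le C\,\EE L_T$ and $\EE\sup_{t\le\tau}D_t\le C(1+\EE L_T)\ln T$.
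\end{lem}

\begin{proof}
The process $mD-L/a-(1-1/a)\int_0^\cdot qD\,ds$, stopped at $\tau$, is a martingale. Hence, for every stopping time $\tau'\le\tau$,
\[
\EE D_{t\wedge\tau'}\le C\,\EE L_T+\frac CT\int_0^t\EE D_{s\wedge\tau'}\,ds,\qquad t\le T .
\]
Gr\"onwall's lemma gives $\EE D_{\tau'}\le C\,\EE L_T$, which contains the first claim. Taking for $\tau'$ the minimum of $\tau$ and the first passage time above $x$, we get $\PP(\sup_{t\le\tau}D_t>x)\le C\,\EE L_T/x$. Since $D\le S$, this probability is also at most $CT^2/x^2$ by Proposition \ref{prop:collapse}(ii). We integrate the first bound over $[1,T^2]$ and the second over $[T^2,\infty)$.
\end{proof}

We now couple $U$ with $X$. The compensator $A_t:=\int_0^{t\wedge\tau}q_sU_s\,ds$ of $H^U$ is continuous. By the time change theorem for counting processes \cite{BN}, an extension of the probability space carries a standard Poisson process $\Pi$ with $H^U=\Pi(A)$. Put $T':=aT$. Since $1-1/a=\alpha/T'$, \eqref{eq:split} reads
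\begin{equation}\label{eq:U}
mU_t=mK_1+\frac{\mu t}{a}+\frac{\alpha}{T'}A_t+\Pi(A_t)-A_t,\qquad t\le\tau .
\end{equation}
For a solution $X$ of \eqref{eq:CIR}, set $\widetilde X_t:=T'X_{t/T'}$ and $\widetilde A_t:=\int_0^t\widetilde X_s\,ds$. By the Dambis--Dubins--Schwarz theorem, there is a Brownian motion $B$ such that
\begin{equation}\label{eq:Xtilde}
m\widetilde X_t=\mu t+\frac{\alpha}{T'}\widetilde A_t+B(\widetilde A_t),\qquad t\ge0 .
\end{equation}
Finally, by the Koml\'os--Major--Tusn\'ady theorem (\cite{KMT}, \cite[Chapter 7, Section 5]{EK}), a standard Poisson process and a Brownian motion can be coupled so that
\begin{equation}\label{eq:KMT}
\PP\Big(\sup_{x\le n}|\Pi(x)-x-B(x)|>C\ln n+y\Big)\le Ce^{-cy},\qquad n\ge2,\ y>0 .
\end{equation}

We glue these constructions. Given $(N,\Pi)$, we draw $B$ from its conditional law given $\Pi$ in \eqref{eq:KMT}. We then draw $X$ from its conditional law given $B$ in \eqref{eq:Xtilde}. The comparison below is pathwise, so no common filtration is needed. For a large constant $b_3$, the event
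\[
\Gcal:=\Gcal_0\cap\Big\{\sup_{x\le T^4}|\Pi(x)-x-B(x)|\le b_3K\Big\}
\]
satisfies $\PP(\Gcal^c)\le CT^{-2}$. On $\Gcal$ we have $A_T\le CT^3\le T^4$.

\subsection{Accuracy of the coupling}

The difference $\lambda-Z$ is of order $\sqrt Z$, but its main part is a time derivative. The next lemma exploits the resulting cancellation.

\begin{lem}\label{lem:average}
There is a constant $b_0\ge1$ with the following property. Let $b\ge b_0$, $\varsigma\in\{-1,1\}$ and $P:=Z+\varsigma bK$. On $\Gcal_0$, for every interval $[s,t]\subset[0,T]$ on which $P\ge(Z^++bK)/4$,
\[
\varsigma\int_s^t\Big(\frac{\lambda_r}{P_r}-1\Big)dr\le C_bK .
\]
\end{lem}

\begin{proof}
In this proof $C$ does not depend on $b\ge1$. By Proposition \ref{prop:collapse}, on $[s,t]$ we have $R^2\le CKP$, $|Y|\le CP$ and $\mu+\ell\le CK$. Since
\[
\lambda-P=-\varsigma bK+(\mu+\ell)+\frac\alpha TY+(Y-Z),
\]
we obtain
\begin{equation}\label{eq:av}
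\varsigma\int_s^t\Big(\frac{\lambda}{P}-1\Big)dr\le(C-b)K\int_s^t\frac{dr}{P}+C+\Big|\int_s^t\frac{Y-Z}{P}\,dr\Big| .
\end{equation}
Consider the two kernels
\[
g(t):=\frac1m\int_t^\infty\Phi-\Phi(t),\qquad g_0(t):=2\kappa(e^{-\kappa t}-e^{-2\kappa t}).
\]
They belong to $\Ck$ together with their derivatives, and they vanish at $0$. Moreover $g'=\phi-\Phi/m$ and $\int g_0=1$. Thus $g\star H$ and $Z^\circ:=g_0\star H$ are absolutely continuous, with derivatives $Y-Z$ and $g_0'\star H$. Put $G:=g\star H-Z^\circ\int g$. Proposition \ref{prop:collapse}(i) gives
\[
|Y-Z|+|Z^\circ-Z|+|\dot Z^\circ|+|G|\le CR .
\]
Let $P^\circ:=Z^\circ+\varsigma bK$. Since $P\ge bK/4$, we have $|P^\circ-P|\le C\sqrt{KP}\le P/2$ if $b_0$ is large. Replacing $P$ by $P^\circ$ in the last integral of \eqref{eq:av} therefore costs at most $C\int_s^tR^2P^{-2}dr\le CK\int_s^tP^{-1}dr$. An integration by parts gives
\[
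\int_s^t\frac{Y-Z}{P^\circ}\,dr=\Big[\Big(\int_0^\infty g\Big)\ln P^\circ+\frac{G}{P^\circ}\Big]_s^t+\int_s^t\frac{G\,\dot Z^\circ}{(P^\circ)^2}\,dr .
\]
The bracket is bounded by $C_bK$, because $1\le P^\circ\le2(T^2+bK)$ and $|G|\le CP^\circ$. The last integral is bounded by $CK\int_s^tP^{-1}dr$. The right-hand side of \eqref{eq:av} is thus at most $(C-b)K\int_s^tP^{-1}dr+C_bK$, and it remains to take $b_0\ge C$.
\end{proof}

Almost surely $\widetilde X_t>0$ for almost every $t$. Also $\widetilde A_\infty=\infty$, since otherwise \eqref{eq:Xtilde} would force $\widetilde X_t\to\infty$. So $\widetilde A$ is a homeomorphism of $\RR_+$, and we may set $\sigma(t):=\widetilde A^{-1}(A_t)$. Two changes of variables give, for $s\le t\le\tau$,
\begin{equation}\label{eq:sigma}
\sigma(t)-\sigma(s)=\int_{A_s}^{A_t}\frac{dx}{\widetilde X_{\widetilde A^{-1}(x)}}=\int_s^t\frac{q_rU_r}{\widetilde X_{\sigma(r)}}\,dr,
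\end{equation}
where the last integrand is $0$ when $q_rU_r=0$.

\begin{theorem}\label{thm:clock}
On $\Gcal$, for all $t\le T$, we have $|\sigma(t)-t|+|\widetilde X_{\sigma(t)}-U_t|\le CK$.
\end{theorem}

\begin{proof}
Put $\delta(t):=\sigma(t)-t$. This function is continuous and $\delta(0)=0$. Subtracting \eqref{eq:U} from \eqref{eq:Xtilde} at time $\sigma(t)$, we find a constant $b_4$ such that, on $\Gcal$,
\begin{equation}\label{eq:restoring}
\Big|\widetilde X_{\sigma(t)}-U_t-\frac\mu m\,\delta(t)\Big|\le b_4K,\qquad t\le T .
\end{equation}
It is therefore enough to bound $\delta$. Fix $b:=\max(b_0,2b_1)$ and $J:=bK\ge2K_1$, and choose $b_5$ with $\mu b_5/m-b_4\ge3b$.

Suppose that $\delta\ge b_5K$ on an interval $[s,t]$. There $\widetilde X_\sigma\ge U+J-K_1$ by \eqref{eq:restoring}. Since $0\le U\le S$,
\[
\frac{qU}{\widetilde X_\sigma}\le\frac{qU}{U+J-K_1}\le\frac{qS}{S+J-K_1}=\frac{\lambda}{Z+J}.
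\]
As $Z+J\ge Z^++J/2$, Lemma \ref{lem:average} and \eqref{eq:sigma} yield $\delta(t)-\delta(s)\le CK$.

Suppose now that $\delta\le-b_5K$ on $[s,t]$. There $0\le\widetilde X_\sigma\le U-3J$, so that $S\ge U\ge3J$ and $Z\ge2J$. The function $x\mapsto x/(x-J-K_1)$ decreases on $[3J,\infty)$, hence
\[
\frac{qU}{\widetilde X_\sigma}\ge\frac{qU}{U-J-K_1}\ge\frac{qS}{S-J-K_1}=\frac{\lambda}{Z-J}.
\]
As $Z-J\ge(Z+J)/4$, Lemma \ref{lem:average} and \eqref{eq:sigma} yield $\delta(t)-\delta(s)\ge-CK$.

If $|\delta(t)|>b_5K$, we apply one of these bounds from the last time $s<t$ at which $|\delta(s)|=b_5K$. This gives $|\delta(t)|\le CK$.
\end{proof}

\section{Upper and lower bounds of the 1-Wasserstein distance}\label{sec:main}

Our main result is the following. Recall that $\gamma=2\mu m$ and $\bar\gamma=\min(\gamma,1/2)$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:A} and \ref{ass:B} hold and let $\alpha\in\RR$. There exist $C,c,T_0>0$ such that the following holds for all $T\ge T_0$.
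\begin{itemize}
\item[(i)] The coupling of Section \ref{sec:coupling} satisfies
\[
\EE\sup_{t\in[0,1]}|\Lambda^T_t-X_t|\le C\,\frac{\ln T}{T^{\bar\gamma}},\qquad
\sup_{t\in[0,1]}\EE|\Lambda^T_t-X_t|\le C\Big(\frac1{T^{\bar\gamma}}+\frac{\ln T}{\sqrt T}\Big).
\]
In particular, $\Lambda^T$ converges in law to $X$ in the Skorokhod space.
\item[(ii)] If $\gamma<1/2$ and the model is genuinely nonlinear, then
\[
\Wcal_1(\Lambda^T,X)\ge\sup_{t\in[0,1]}\Wcal_1(\Lambda^T_t,X_t)\ge c\,T^{-\gamma}.
\]
\item[(iii)] If $m|\phi(0)|\ne1$, then $\Wcal_1(\Lambda^T,X)\ge c\,T^{-1/2}$.
\end{itemize}
\end{theorem}

Three remarks precede the proof.

\begin{remark}\label{rem:linear}
The proof gives $\EE\sup_t|\Lambda^T_t-X_t|\le C(T^{-1/2}+\EE L_T/T)\ln T$. For a linear process $L=0$, so the bound has exponent $1/2$ whatever $\mu$ is. By (ii), the exponent falls to $\gamma$ when $\gamma<1/2$ and $\phi$ takes a single negative value.

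Both $\sup\Lambda^T$ and $\sup X$ have bounded moments of all orders. H\"older's inequality thus turns (i) into $\EE\sup_t|\Lambda^T_t-X_t|^2\le C_\eps T^{-\bar\gamma+\eps}$ for every $\eps>0$. This is the quantity bounded by $C/\ln T$ in \cite{CMR}.
\end{remark}

\begin{remark}\label{rem:fail}
Assumption \ref{ass:B} cannot be dropped. Let $\alpha=0$ and let $\phi$ have Laplace transform $1-s(s-1)(s-2)/(s+1)^3$. Then $\phi\in\Ck$ for $\kappa<1$, $\int\phi=1$ and $m=2$. The bounded function $g(t):=e^t\int_t^\infty e^{-r}\phi(r)\,dr$ satisfies $g(0)=1$ and $g'=g-\phi$. Hence $v(t):=\EE[g\star H(t)]$ solves $v'=v+\mu+\EE\ell\ge v+\mu$, and $\EE H_T$ grows exponentially.
\end{remark}

\begin{remark}
For the intensity on path space, a factor $\ln T$ remains between the upper and lower bounds. We prove no lower bound when $\gamma\ge1/2$ and $m|\phi(0)|=1$, a case which includes the exponential kernel. We also require exponential decay of $\phi$, whereas \cite{CMR} allows polynomial tails with a finite second moment in the linear case.
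\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat the three statements in turn.

\medskip\noindent\textbf{Upper bound.} Let $\omega_X$ be the modulus of continuity of $X$ on $[0,2]$ and let $X^*:=\sup_{[0,2]}X$. We first check that
\begin{equation}\label{eq:modulus}
\EE\,\omega_X(\eps)\le C\sqrt{\eps\ln(1/\eps)},\qquad \eps\le1/2 .
\end{equation}
Write the martingale in \eqref{eq:CIR} as $B'(\int_0^tX_s\,ds)$ for a Brownian motion $B'$. On $\{j-1\le X^*<j\}$,
\[
m\,\omega_X(\eps)\le Cj\eps+\sup\big\{|B'(x)-B'(y)|:\ x,y\le2j,\ |x-y|\le j\eps\big\}.
\]
By Brownian scaling, the right-hand side has $L^2$ norm at most $Cj\sqrt{\eps\ln(1/\eps)}$. Since $\sum_jj\,\PP(X^*\ge j-1)^{1/2}<\infty$, the Cauchy--Schwarz inequality gives \eqref{eq:modulus}.

On $\Gcal$ we have $Z=U+D-K_1$ on $[0,T]$. Theorem \ref{thm:clock} gives $|U_t-T'X_{\sigma(t)/T'}|\le CK$ and $|\sigma(t)/T'-t/T|\le CK/T$. Together with Proposition \ref{prop:collapse}(i), this yields
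\[
|\lambda_t-TX_{t/T}|\le D_t+CR_t+CK+|\alpha|X^*+T\omega_X(CK/T),\qquad t\le T .
\]
By Proposition \ref{prop:collapse}, $\EE[\mathbf 1_\Gcal\sup_{t\le T}R_t]\le C\sqrt{KT}$. By \eqref{eq:modulus}, the last term has mean at most $CK\sqrt T$. On the complement of $\Gcal$, the Cauchy--Schwarz inequality gives $\EE[\mathbf 1_{\Gcal^c}(\sup_{t\le T}\lambda_t+TX^*)]\le C$. We bound $D$ by Lemma \ref{lem:D} and Proposition \ref{prop:excess}(i), and divide by $T$. This proves (i).

\medskip\noindent\textbf{Lower bound of order $T^{-\gamma}$.} We compare the means. Put
\[
\Delta(t):=\EE H_t-T^2\int_0^{t/T}\EE X_s\,ds,\qquad\text{so that}\qquad\Delta'(t)=\EE\lambda_t-T\,\EE X_{t/T}.
\]
By Proposition \ref{prop:collapse}, $\EE|\lambda_t-Z_t|+\EE|\lambda_t-Y_t|\le C\sqrt T$. Taking expectations in \eqref{eq:Z} and \eqref{eq:CIR}, we get
\[
m\Delta'(t)=\EE L_t+\frac\alpha T\Delta(t)+O(\sqrt T),\qquad t\le T .
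\]
We integrate over $[0,T]$ and use Proposition \ref{prop:excess}(ii). Since $\gamma<1/2$,
\begin{equation}\label{eq:mean}
(m+|\alpha|)\sup_{t\le T}|\Delta(t)|\ge\frac T2\,\EE L_{T/2}-CT^{3/2}\ge c\,T^{2-\gamma}.
\end{equation}
Hence $\sup_{t\le1}|\EE\Lambda^T_t-\EE X_t|\ge cT^{-\gamma}$, which implies (ii).

\medskip\noindent\textbf{Lower bound of order $T^{-1/2}$.} We compare small increments. Fix $\eta\in(0,1]$; the constants in this step do not depend on $\eta$. Since $\int\phi'=-\phi(0)$,
\[
Y_T-Y_{T-\eta}=\phi(0)(M_T-M_{T-\eta})+\int_{T-\eta}^T\Big(\phi'\star M(s)+\int_0^\infty\phi'(r)(\lambda_{s-r}-\lambda_s)\,dr\Big)ds .
\]
The integrand has $L^1$ norm at most $C\sqrt T$, by the It\^o isometry and Proposition \ref{prop:collapse}. As $\lambda=\mu+aY+\ell$ and $\EE\ell\le C$, we obtain
\[
\EE|\lambda_T-\lambda_{T-\eta}|=|\phi(0)|\,\EE|M_T-M_{T-\eta}|+O(\eta\sqrt T)+O(1).
\]
Let $M'$ be the compensated mass that $N$ gives to $(T-\eta,T]\times[0,Z^+_{T-\eta}]$. Then
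\[
\EE|M_T-M_{T-\eta}-M'|^2=\int_{T-\eta}^T\EE|\lambda_s-Z^+_{T-\eta}|\,ds\le C\sqrt T .
\]
Given $\Fcal_{T-\eta}$, $M'$ is a centred Poisson variable with parameter $v=\eta Z^+_{T-\eta}$, and its absolute mean is $\sqrt{2v/\pi}+O(1)$. By (i), $Z_{T-\eta}/T-X_1\to0$ in $L^1$. With $c_*:=\sqrt{2/\pi}\,\EE\sqrt{X_1}>0$, we get as $T\to\infty$
\[
\sqrt T\,\EE|\Lambda^T_1-\Lambda^T_{1-\eta/T}|=c_*|\phi(0)|\sqrt\eta+O(\eta)+o(1).
\]
On the other hand, \eqref{eq:CIR} gives $\sqrt T\,\EE|X_1-X_{1-\eta/T}|\to c_*\sqrt\eta/m$. The functional $x\mapsto|x(1)-x(1-\eta/T)|$ is $2$-Lipschitz, so
\[
\liminf_{T\to\infty}2\sqrt T\,\Wcal_1(\Lambda^T,X)\ge c_*\big||\phi(0)|-1/m\big|\sqrt\eta-C\eta .
\]
This is positive for small $\eta$, which proves (iii).
\end{proof}

For the counting process we obtain the exact order on path space.

\begin{cor}\label{cor:count}
Let Assumptions \ref{ass:A} and \ref{ass:B} hold. Let $d_T$ be the $\Wcal_1$ distance between $(H_{tT}/T^2)_{t\in[0,1]}$ and $(\int_0^tX_s\,ds)_{t\in[0,1]}$. Then $d_T\le C(T^{-\bar\gamma}+T^{-1/2}\ln T)$. If $\gamma<1/2$ and the model is genuinely nonlinear, then
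\[
c\,T^{-2\mu m}\le d_T\le C\,T^{-2\mu m}.
\]
\end{cor}

\begin{proof}
We have $H_{tT}/T^2=\int_0^t\Lambda^T_s\,ds+M_{tT}/T^2$, and $\EE\sup_{t\le T}|M_t|\le CT$ by Doob's inequality. The upper bound follows from the second estimate of Theorem \ref{thm:main}(i). The lower bound follows from \eqref{eq:mean}, because $d_T\ge T^{-2}\sup_{t\le T}|\Delta(t)|$.
\end{proof}

When $\alpha=0$ the process does not depend on $T$, and we can describe its long-time behaviour. The proof is given at the end of Subsection \ref{sub:excess}.

\begin{theorem}\label{thm:dich}
Let Assumptions \ref{ass:A} and \ref{ass:B} hold and let $\alpha=0$. If $2\mu m>1$, then $\lambda_t\to\infty$ almost surely. If $2\mu m\le1$, then $\liminf_{t\to\infty}\lambda_t<\infty$ almost surely.
\end{theorem}

\section{Technical Lemmata}\label{sec:lemmata}

The first subsection is deterministic. The second applies it to the paths of $\lambda$, and the third studies the process near the origin.

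\subsection{Preliminary results on the equation $x=(\phi*x)^+$}\label{sub:det}

To a function $x$ we associate $z:=\frac1m\Phi*x$. It is absolutely continuous, and
\begin{equation}\label{eq:zdot}
m\dot z=x-\phi*x .
\end{equation}

\subsubsection{Proof of Proposition \ref{prop:freq}}

The function $s\mapsto1-\re\int e^{-st}\phi(t)\,dt$ is harmonic in a neighbourhood of the closed right half-plane. It is nonnegative on the imaginary axis and tends to $1$ at infinity, so it is positive for $\re s>0$. It vanishes at $0$, where its inner normal derivative is $m$. Hopf's lemma gives $m>0$.

Let $x$ be a bounded solution on $(-\infty,0]$. It is Lipschitz, since $\phi*x$ is. We first show that it has a limit at $-\infty$. As $x-\phi*x=(\phi*x)^-\ge0$, the bounded function $z$ is nondecreasing. So $z$ has a limit $z_*$ at $-\infty$, and $x-\phi*x$ is integrable by \eqref{eq:zdot}. Let $x_\infty$ be a locally uniform limit of shifts $x(t_n+\cdot)$ with $t_n\to-\infty$. Then $x_\infty=\phi*x_\infty$ on $\RR$ and $\frac1m\Phi*x_\infty=z_*$. The smooth function $1-\widehat\phi$ vanishes only at $0$, so the distribution $\widehat{x_\infty}$ is supported by $\{0\}$. Being bounded, $x_\infty$ is constant, and equal to $z_*$. Hence $x(t)\to z_*\ge0$ as $t\to-\infty$.

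Put $y:=(x-z_*)\mathbf 1_{(-\infty,0]}$. Since $x\,(\phi*x)^-=0$, we have $y\,(y-\phi*y)=-z_*(\phi*x)^-\le0$ on $(-\infty,0]$. For small $\eps>0$, let $y_\eps(t):=e^{\eps t}y(t)$ and $\phi_\eps(t):=e^{\eps t}\phi(t)$. Then $y_\eps(y_\eps-\phi_\eps*y_\eps)\le0$ on $\RR$, and Plancherel's identity gives
\[
\frac1{2\pi}\int_\RR(1-\re\widehat\phi)\,|\widehat{y_\eps}|^2\,d\omega\le\int_\RR y_\eps\,\big((\phi_\eps-\phi)*y_\eps\big)\,dt\le C\eps\int_{-\infty}^0e^{2\eps t}y(t)^2\,dt .
\]
The right-hand side tends to $0$ with $\eps$, because $y$ vanishes at $-\infty$. Thus $\widehat{y_\eps}\to0$ in $L^2$ on compact subsets of $\RR\setminus\{0\}$. Also $y_\eps\to y$ as tempered distributions. So $\widehat y$ is supported by $\{0\}$, and $y$ is almost everywhere constant. It vanishes on $(0,\infty)$, hence $x\equiv z_*$. \qed

\subsubsection{A stability estimate}

We write $\|u\|_{\beta,t}:=\sup_{s\le t}e^{-\beta(t-s)}|u(s)|$.

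\begin{lem}\label{lem:det}
Under Assumptions \ref{ass:A} and \ref{ass:B}, there exist $\beta\in(0,\kappa/2]$ and $C$ with the following property. Let $x:\RR\to\RR_+$ be measurable, locally bounded and zero near $-\infty$, and let $u:=x-(\phi*x)^+$. Then
\[
|x(s)-z(t)|\le Ce^{\beta(t-s)}\|u\|_{\beta,t},\qquad s\le t .
\]
\end{lem}

\begin{proof}
Put $w:=|x-z|+|x-\phi*x|$. By \eqref{eq:zdot}, $|x(s)-z(t)|\le w(s)+\frac1m\int_s^tw$. It is therefore enough to find $\beta$ and $C$ such that $\|w\|_{\beta,t}\le C\|u\|_{\beta,t}$ for all $x$ and $t$.

Suppose that there are none, and let $\beta_n:=\kappa/(2n)$. There are $x_n$ and $t_n$ with $\|w_n\|_{\beta_n,t_n}>n\|u_n\|_{\beta_n,t_n}$. Choose a time at which half of the supremum defining $\|w_n\|_{\beta_n,t_n}$ is exceeded. After shifting this time to $0$ and multiplying $x_n$ by a positive number, we have
\[
w_n(0)=1,\qquad w_n(s)\le2e^{\beta_n|s|},\qquad|u_n(s)|\le\frac2ne^{\beta_n|s|},\qquad s\le0 .
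\]
Let $c_n:=z_n(0)\ge x_n(0)-1\ge-1$ and $y_n:=x_n-c_n$. On $(-\infty,0]$,
\[
|y_n(s)|\le C(1+|s|)e^{\kappa|s|/2},\qquad y_n=\max(\phi*y_n,-c_n)+u_n .
\]
The functions $\phi*y_n$ and their derivatives $\phi(0)y_n+\phi'*y_n$ are locally bounded, uniformly in $n$. Along a subsequence, $\phi*y_n$ converges locally uniformly and $c_n\to c_\infty\in[-1,\infty]$. Then $y_n$ converges locally uniformly to a function $y$. By dominated convergence, $y$ and $\bar z:=\frac1m\Phi*y$ satisfy
\[
y=\max(\phi*y,-c_\infty),\qquad\bar z(0)=0,\qquad|y-\bar z|\le2,\qquad|y(0)|+|y(0)-\phi*y(0)|=1 .
\]
The second and last identities show that $y$ is not constant. By \eqref{eq:zdot}, $\bar z$ is nondecreasing, so $y\le2$.

If $c_\infty<\infty$, then $y+c_\infty$ is a bounded, nonnegative and nonconstant solution of $x=(\phi*x)^+$. If $c_\infty=\infty$, then $y=\phi*y$, so $\bar z\equiv0$ and $|y|\le2$. In that case $y+2$ is such a solution. Both cases contradict Assumption \ref{ass:B}.
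\end{proof}

\subsection{Results on $\lambda$ and $Z$}\label{sub:collapse}

From now on Assumptions \ref{ass:A} and \ref{ass:B} hold, and $\beta$ is given by Lemma \ref{lem:det}. The recent activity of the process is measured by
\[
Q_t:=\int_{(0,t]}e^{-\kappa(t-s)}\,dH_s .
\]
We have $|Y|+|Z|\le CQ$, $\lambda\le C(1+Q)$, and $Q_s\le e^{\kappa(t-s)}Q_t$ for $s\le t$. For integers $k\ge0$ and for $t\ge0$, we measure the noise by
\begin{align*}
\xi_k&:=\sup_{k\le s\le k+1}|M_s-M_k|,& V_t&:=\max_{0\le k\le t}e^{-\beta(t-k)}\xi_k,\\
\zeta_k&:=\frac{\xi_k^2}{1+Q_k+\xi_k},& \zeta^*_t&:=\max_{0\le k\le t}e^{-\beta(t-k)}\zeta_k .
\end{align*}
The process of Proposition \ref{prop:collapse} is $R_t:=1+V_t+Z_t^+/T$. It looks one unit of time ahead, which is harmless because we never integrate it against a martingale.

\begin{lem}\label{lem:zeta}
For $x>0$, $\PP(\zeta_k>x\,|\,\Fcal_k)\le2e^{-cx}$. In particular $\EE(\zeta_t^*)^p\le C_p$ for all $t\ge0$ and $p\ge1$.
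\end{lem}

\begin{proof}
For $s\in[k,k+1]$ we have $\lambda_s\le C(1+Q_k+\int_k^s\lambda_r\,dr+|M_s-M_k|)$. By Gr\"onwall's lemma, $\int_k^s\lambda_r\,dr\le v:=C(1+Q_k+y)$ until $|M-M_k|$ first exceeds $y$. The martingale $M$ has jumps bounded by $1$ and predictable bracket $\int\lambda$. Bernstein's inequality for such martingales \cite[Lemma 2.1]{vdG} gives
\[
\PP(\xi_k>y\,|\,\Fcal_k)\le2\exp\Big(-\frac{y^2}{2(v+y)}\Big)\le2\exp\Big(-\frac{c\,y^2}{1+Q_k+y}\Big).
\]
The first claim follows, since $y\mapsto y^2/(1+Q_k+y)$ is an increasing bijection of $\RR_+$. For the second, bound the maximum by the sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:collapse}]
\textbf{Proof of (i).} Let $g\in\Ck$. Integrating by parts on each unit interval, we get
\begin{equation}\label{eq:gM}
|g\star M(s)|\le C_g\sum_{0\le k\le s}e^{-\kappa(s-k)}\xi_k\le C_ge^{\beta(t-s)}V_t,\qquad s\le t .
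\end{equation}
We apply Lemma \ref{lem:det} to $x=\lambda$. With \eqref{eq:gM}, it gives
\begin{equation}\label{eq:prelim}
|\lambda_s-z(t)|+\Big|g\star H(s)-z(t)\int g\Big|\le C_ge^{\beta(t-s)}\big(\|u\|_{\beta,t}+V_t\big),\qquad s\le t .
\end{equation}
Taking $g=\Phi/m$ and $s=t$ shows that $z(t)$ may be replaced by $Z_t$ in \eqref{eq:prelim}. Since $\lambda_t\ge0$, we also get $Z_t^-\le C(\|u\|_{\beta,t}+V_t)$.

It remains to bound $u$. The function $F(y)-y^+$ is bounded, so $|u(s)|\le C+|\alpha||Y_s|/T+|\phi\star M(s)|$. Using \eqref{eq:gM} and \eqref{eq:prelim} with $g=\phi$, we find
\[
\|u\|_{\beta,t}\le C(1+V_t)+\frac CT\big(Z_t^++\|u\|_{\beta,t}\big).
\]
For large $T$ this gives $\|u\|_{\beta,t}\le CR_t$, and (i) follows. We also record that $Z^-\le CR$, so that
\begin{equation}\label{eq:plus}
|\lambda-Z^+|+|Y-Z^+|+|\kappa Q-Z^+|+Z^-\le CR .
\end{equation}

\medskip\noindent\textbf{A bound on $V$.} Let $k$ attain the maximum in $V_t$, so that $\xi_k=e^{\beta(t-k)}V_t$. By (i),
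\begin{equation}\label{eq:maxk}
1+Q_k+\xi_k\le Ce^{\beta(t-k)}(1+Z_t^++V_t).
\end{equation}
Hence $V_t^2\le Ce^{-\beta(t-k)}\zeta_k(1+Z_t^++V_t)$, and therefore
\begin{equation}\label{eq:V}
V_t\le C\zeta_t^*+C\sqrt{\zeta^*_t(1+Z_t^+)} .
\end{equation}
For large $T$, the right-hand side of \eqref{eq:plus} is then at most $Z^+/2+C(1+\zeta^*)$. In particular $Y^-+Z^-\le C(1+\zeta^*)$. Assumption \ref{ass:A} gives
\begin{equation}\label{eq:ell}
\ell\le\frac{C}{1+Y^+}+CY^- .
\end{equation}
We conclude that
\begin{equation}\label{eq:apriori}
\ell+Z^-\le C(1+\zeta^*),\qquad\lambda+|Y|\le C(1+\zeta^*+Z^+).
\end{equation}

\medskip\noindent\textbf{Proof of (ii) and (iii).} Put $\psi(t):=\EE\sup_{s\le t}|Z_s|^p<\infty$ and $\Sigma_t:=\int_0^t(1+\zeta_s^*+Z_s^+)\,ds$. For $t\le T$, Lemma \ref{lem:zeta} and \eqref{eq:apriori} give $\EE L_t^p\le CT^p$ and $\EE\Sigma_t^p\le CT^{p-1}\int_0^t(1+\psi)$. By Rosenthal's inequality for martingales,
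\[
\EE\sup_{s\le t}|M_s|^p\le C\,\EE\big[\Sigma_t^{p/2}+\Sigma_t\big]\le CT^p+CT^{-p}\,\EE\Sigma_t^p .
\]
Thus \eqref{eq:Z} yields $\psi(t)\le CT^p+\frac CT\int_0^t\psi$, and $\psi(T)\le CT^p$ by Gr\"onwall's lemma. The other bounds in (ii) follow from \eqref{eq:V}, \eqref{eq:apriori} and Lemma \ref{lem:zeta}.

Let $\Gcal_0:=\{\max_{k\le T}\zeta_k\le C_0K\}\cap\{\sup_{t\le T}Z_t\le T^2\}$. For a large constant $C_0$, Lemma \ref{lem:zeta} and (ii) give $\PP(\Gcal_0^c)\le CT^{-2}$. On $\Gcal_0$ we have $(Z^+/T)^2\le Z^+$, so (iii) follows from \eqref{eq:V} and \eqref{eq:apriori}.
\end{proof}

\subsection{Results on the excess immigration}\label{sub:excess}

\subsubsection{Lyapunov functions}

We isolate the times at which the noise is unusually large by setting
\[
\bar V_t:=V_t\,\ind{V_t>(1+Z_t^+)^{2/3}} .
\]
This quantity is either $0$ or larger than $1$. By \eqref{eq:plus}, for large $T$,
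\begin{equation}\label{eq:good}
\bar V_t=0\quad\Longrightarrow\quad\min(\lambda_t,Y_t)\ge Z_t^+/2-C\quad\text{and}\quad Q_{\lfloor t\rfloor}\le C(1+Z_t^+).
\end{equation}
In all cases $Y^-\le C(1+V)$. With \eqref{eq:ell} and \eqref{eq:plus}, we get
\begin{equation}\label{eq:ell2}
\ell\le\frac C{1+Z^+}+C\bar V,\qquad Z^-\le C(1+\bar V).
\end{equation}
Since $Z_s^+\le CQ_k$ for $s\in[k-1,k]$, we also have, for $0<p\le2$,
\begin{equation}\label{eq:QZ}
(1+Q_k)^{-p}\le C\int_{k-1}^k(1+Z_s^+)^{-p}\,ds,\qquad k\ge1 .
\end{equation}

\begin{lem}\label{lem:bad}
There are $\Fcal_{k+1}$-measurable variables $\bar\xi_k\ge0$ such that
\[
\bar V_t\le\sum_{0\le k\le t}e^{-\beta(t-k)}\bar\xi_k\qquad\text{and}\qquad\EE[\bar\xi_k\,|\,\Fcal_k]\le C(1+Q_k)^{-2}.
\]
\end{lem}

\begin{proof}
If $\bar V_t>0$, then $1+Z_t^++V_t\le2V_t^{3/2}$. By \eqref{eq:maxk}, the maximising index then satisfies $1+Q_k+\xi_k\le C_*\xi_k^{3/2}$ for a constant $C_*$. Let $\bar\xi_k$ be equal to $\xi_k$ when this inequality holds, and to $0$ otherwise. The first bound is immediate. When $\bar\xi_k>0$ we have $\zeta_k\ge\xi_k^{1/2}/C_*$, so $\bar\xi_k(1+Q_k)^2\le C\xi_k^4\le C\zeta_k^8$. Lemma \ref{lem:zeta} gives the second bound.
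\end{proof}

For $\nu\in(0,3/2]$, $\varsigma\in\{-1,1\}$ and $n\ge1$, we define
\[
h(y):=y^{-\nu}\exp(\varsigma y^{-1/4}),\qquad f(z):=\int_0^zh(n+x^+)\,dx,\qquad y_t:=n+Z_t^+ .
\]
When $\nu=\gamma$, $f$ is a perturbation of the scale function of $X$ for $\alpha=0$. By \eqref{eq:Z}, $f(Z_t)-\int_0^t\Gamma_s\,ds$ is a martingale, where
\[
\Gamma:=\frac{h(y)}m\Big(\mu+\ell+\frac\alpha TY\Big)+\lambda\int_0^{1/m}\big[h(n+(Z+x)^+)-h(y)\big]\,dx .
\]
We put $\Ecal_t:=\big((1+Z_t^+)^{1-\nu}+V_t\big)/T$.

\begin{lem}\label{lem:gen}
With a constant $C$ that does not depend on $n$,
\[
\Big|\Gamma-\frac{h(y)}m\,\ell-\frac{h(y)}{2m^2}\Big(\gamma-\frac{\nu Z^+}{y}-\frac{\varsigma Z^+}{4y^{5/4}}\Big)\Big|\le C\big(y^{-\nu-1/3}+n^{-\nu-1}\bar V+\Ecal\big).
\]
\end{lem}

\begin{proof}
On $[1,\infty)$ we have $h'(y)=-h(y)\big(\nu/y+\varsigma y^{-5/4}/4\big)$ and $|h''(y)|\le Cy^{-\nu-2}$. The integral in $\Gamma$ is always $O(y^{-\nu-1})$. When $Z\ge0$ it equals $h'(y)/(2m^2)+O(y^{-\nu-2})$. Since $\lambda=Z^++O(R)$, $R\ge1$ and $\mu/m=\gamma/(2m^2)$, the left-hand side is at most
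\[
Cy^{-\nu-1}R+Cy^{-\nu}|Y|/T\le Cy^{-\nu-1}(1+V)+C\Ecal .
\]
It remains to use $1+V\le2y^{2/3}+\bar V$ and $y\ge n$.
\end{proof}

The choice $\varsigma=-1$ bounds from above the time spent near the origin.

\begin{lem}\label{lem:sub}
Let $0<\nu\le\min(\gamma,3/2)$ and $I_t:=\int_0^t\EE(1+Z_s^+)^{-\nu-1/4}ds$. For all $t\ge0$,
\[
I_t+\sum_{0\le k\le t}\EE(1+Q_k)^{-2}\le C\Big(1+\EE\int_0^{Z_t^+}\frac{dx}{(1+x)^{\nu}}+\int_0^t\EE\Ecal_s\,ds\Big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:QZ}, the sum is at most $1+CI_t$. So it is enough to bound $I_t$, and Lemma \ref{lem:bad} gives $\int_0^t\EE\bar V_s\,ds\le C(1+I_t)$. Take $\varsigma=-1$. Then
\[
\gamma-\frac{\nu Z^+}y+\frac{Z^+}{4y^{5/4}}\ge\frac{\nu n}{y}+\frac{Z^+}{4y^{5/4}}\ge\min(\nu,1/4)\,y^{-1/4}.
\]
We use Lemma \ref{lem:gen} with $\ell\ge0$ and $n\le y\le n(1+Z^+)$. For all large $n$, with constants independent of $n$,
\[
\Gamma\ge c\,n^{-\nu-1/4}(1+Z^+)^{-\nu-1/4}-Cn^{-\nu-1}\bar V-C\Ecal .
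\]
Integrating and taking expectations, we get
\[
c\,n^{-\nu-1/4}I_t\le\EE f(Z_t)+Cn^{-\nu-1}(1+I_t)+C\int_0^t\EE\Ecal_s\,ds .
\]
We fix $n$ so large that the term in $I_t$ on the right is at most half of the left-hand side. The claim follows from $f(z)\le\int_0^{z^+}(1+x)^{-\nu}dx$.
\end{proof}

The choice $\varsigma=1$ bounds this time from below.

\begin{lem}\label{lem:super}
Let $\gamma\le1$ and take $\nu=\gamma$, $\varsigma=1$, $n=1$. There exist a constant $\rho$ and a martingale $(\Mcal_j)_{j\ge0}$ with $\Mcal_0=0$ such that, for all integers $j\ge0$,
\[
f(Z_j^+)+\sum_{k<j}\bar\xi_k\le\Mcal_j+C\Big(1+\Ncal_j+\int_0^j\Ecal_s\,ds\Big),\qquad\text{where }\Ncal_j:=\#\{k<j:Q_k\le\rho\}.
\]
\end{lem}

\begin{proof}
Here $y=1+Z^+$, and the parenthesis on the left in Lemma \ref{lem:gen} equals $\gamma/y-(y-1)y^{-5/4}/4$. With \eqref{eq:ell2}, we find a constant $y_0$ such that
\[
\Gamma\le C\ind{y\le y_0}-c\,y^{-\gamma-1/4}+C\bar V+C\Ecal .
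\]
By \eqref{eq:good}, $\ind{y_t\le y_0}\le C(1+Q_{\lfloor t\rfloor})^{-2}+\bar V_t$. Using Lemma \ref{lem:bad}, \eqref{eq:QZ} and $\gamma\le1$, we obtain
\[
\int_0^j\Gamma_s\,ds\le C+C\sum_{k<j}\bar\xi_k+\sum_{k<j}\big[C(1+Q_k)^{-2}-c(1+Q_k)^{-5/4}\big]+C\int_0^j\Ecal_s\,ds .
\]
The jumps of $Z$ are positive, so letting $t\uparrow j$ in \eqref{eq:ell2} gives $f(Z_j^+)\le f(Z_j)+C(1+\sum_{k<j}\bar\xi_k)$. For a large constant $C_1$, set
\[
\Mcal_j:=f(Z_j)-\int_0^j\Gamma_s\,ds+C_1\sum_{k<j}\big(\bar\xi_k-\EE[\bar\xi_k\,|\,\Fcal_k]\big).
\]
The two previous bounds and Lemma \ref{lem:bad} give
\[
f(Z_j^+)+\sum_{k<j}\bar\xi_k\le\Mcal_j+C+\sum_{k<j}\big[C(1+Q_k)^{-2}-c(1+Q_k)^{-5/4}\big]+C\int_0^j\Ecal_s\,ds .
\]
The terms of the last sum are bounded, and they are negative when $Q_k$ exceeds some constant $\rho$.
\end{proof}

Finally, each visit near the origin creates some excess immigration on average.

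\begin{lem}\label{lem:reach}
Suppose that the model is genuinely nonlinear. For every $\rho>0$ there exist $t_0,c>0$ such that $\EE[L_{k+t_0}-L_k\,|\,\Fcal_k]\ge c$ on $\{Q_k\le\rho\}$, for all $k$ and all large $T$.
\end{lem}

\begin{proof}
We first find $j\ge0$ and times $0<s_1<\dots<s_j<s_*$ such that the function $v(t):=\sum_{s_i<t}\phi(t-s_i)$ satisfies
\begin{equation}\label{eq:config}
\mu+v(s_i)>0\quad\text{for all }i\le j,\qquad F(v(s_*))>\mu+v(s_*).
\end{equation}
The last condition holds in particular if $\mu+v(s_*)<0$. There are three cases.
\begin{itemize}
\item If $F(0)>\mu$, take $j=0$.
\item If $\phi(0)\ge0$ and $\phi(s_*)<0$ for some $s_*$, choose $j$ with $\mu+j\phi(s_*)<0$ and take $s_1,\dots,s_j$ close to $0$.
\item If $\phi(0)<0$, then $\phi$ takes all values near $0$, because $\int\phi>0$. Choose $r>0$ such that $(\mu+\phi(r))/|\phi(0)|$ is positive and not an integer, and let $j-1$ be its ceiling. Take $s_1=1$ and $s_2,\dots,s_j,s_*$ close to $1+r$.
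\end{itemize}
By continuity, \eqref{eq:config} still holds, with a uniform margin, when $s_1,\dots,s_j,s_*$ vary in small disjoint intervals $O_1,\dots,O_j,O_*$ and $v$ is replaced by $a(v+e)$, with $|e|$ and $|a-1|$ small. On $\{Q_k\le\rho\}$, the points of $H$ up to time $k$ contribute at most $C\rho e^{-\kappa t_1}$ to $|Y|$ after time $k+t_1$. We fix $t_1$ so that this is an admissible value of $|e|$, and put $t_0:=t_1+\sup O_*$.

Let $\underline\lambda>0$ be a small constant and $\overline\lambda$ a large one. Consider the event that $N$ has exactly one atom in each set $(k+t_1+O_i)\times[0,\underline\lambda]$, $i\le j$, and no other atom in $(k,k+t_0]\times[0,\overline\lambda]$. It is independent of $\Fcal_k$ and has a fixed positive probability. If it occurs and $Q_k\le\rho$, then $\lambda\le C(1+\rho+j)\le\overline\lambda$ on $(k,k+t_0]$, and the points of $H$ in this interval are exactly the $j$ prescribed atoms. So $\ell$ is bounded below by a positive constant on $k+t_1+O_*$.
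\end{proof}

\subsubsection{Proof of Proposition \ref{prop:excess}}

\textbf{Proof of (i).} Apply Lemma \ref{lem:sub} with $\nu=\bar\gamma\le1/2$ and $t=T$. By Proposition \ref{prop:collapse}(ii), its right-hand side is at most $C(T^{1-\bar\gamma}+\sqrt T)\le CT^{1-\bar\gamma}$. Since $\nu+1/4\le1$, \eqref{eq:ell2} and Lemma \ref{lem:bad} show that $\EE L_T$ is at most a constant times its left-hand side.

\medskip\noindent\textbf{Proof of (ii).} Theorem \ref{thm:main}(i) relies only on part (i) of this proposition, so we may use it. With Proposition \ref{prop:collapse}, it gives
\[
T^{\gamma-1}\,\EE(1+Z^+_{sT})^{1-\gamma}\longrightarrow\chi(s):=\EE X_s^{1-\gamma},\qquad\text{uniformly in }s\in[0,1].
\]
From the Gamma law of $X_s$, the function $\chi$ is continuous, increasing, and positive for $s>0$. We take expectations in Lemma \ref{lem:super} at $j=\lfloor\eta T\rfloor$, where $\eta\le1/4$. Since $f(z)\ge c(1+z)^{1-\gamma}-C$ for $z\ge0$, and $\EE V_s\le C\sqrt T=o(T^{1-\gamma})$, we get
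\[
c\,\chi(\eta)\le C\eta\,\chi(\eta)+C\liminf_{T\to\infty}T^{\gamma-1}\,\EE\Ncal_{\lfloor\eta T\rfloor},
\]
with constants independent of $\eta$. For small $\eta$ this gives $\EE\Ncal_{\lfloor\eta T\rfloor}\ge cT^{1-\gamma}$. On the other hand, by Lemma \ref{lem:reach} and for large $T$,
\[
c\,\EE\Ncal_{\lfloor\eta T\rfloor}\le\sum_{k\le T/4}\EE[L_{k+t_0}-L_k]\le(t_0+1)\,\EE L_{T/2}.
\]
This proves (ii). \qed

\subsubsection{Proof of Theorem \ref{thm:dich}}

When $\alpha=0$, the only object in Lemmas \ref{lem:sub} and \ref{lem:super} that depends on $T$ is $\Ecal$. Letting $T\to\infty$, we see that both lemmas hold with $\Ecal=0$. We will use the following implication:
\begin{equation}\label{eq:impl}
Q_k\to\infty\ \text{ and }\ \sum_k\bar\xi_k<\infty\quad\Longrightarrow\quad Z_t\to\infty\ \text{ and }\ \lambda_t\to\infty .
\end{equation}
Indeed, Lemma \ref{lem:bad} then gives $\bar V_t\to0$. So $\bar V_t=0$ for large $t$, and \eqref{eq:good} applies.

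Suppose that $\gamma>1$. Lemma \ref{lem:sub} with $\nu=\min(\gamma,3/2)>1$ gives $\sum_k\EE(1+Q_k)^{-2}<\infty$. Hence $Q_k\to\infty$ almost surely, and $\sum_k\bar\xi_k<\infty$ almost surely by Lemma \ref{lem:bad}. We conclude by \eqref{eq:impl}.

Suppose that $\gamma\le1$. The martingale $\Mcal$ of Lemma \ref{lem:super}, stopped when $\Ncal$ reaches a given integer, is bounded below. So $\Mcal$ converges almost surely on $\{\Ncal_\infty<\infty\}$, and in particular on $\{Q_k\to\infty\}$. On this last event, $\sum_k\bar\xi_k$ is therefore finite and $f(Z_j^+)$ is bounded. But $f(z)\to\infty$ as $z\to\infty$, because $\gamma\le1$, and this contradicts \eqref{eq:impl}. Thus $\liminf_kQ_k<\infty$ almost surely, and the claim follows from $\lambda\le C(1+Q)$. \qed

\begin{thebibliography}{99}

\bibitem{Bramson} M. Bramson. State space collapse with application to heavy traffic limits for multiclass queueing networks. \emph{Queueing Systems} 30 (1998).

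\bibitem{BM} P. Br\'emaud and L. Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24 (1996).

\bibitem{BN} T. C. Brown and M. G. Nair. A simple proof of the multivariate random time change theorem for point processes. \emph{J. Appl. Probab.} 25 (1988).

\bibitem{CCC} P. Cattiaux, L. Colombani and M. Costa. Limit theorems for Hawkes processes including inhibition. arXiv:2109.07126.

\bibitem{CGMT} M. Costa, C. Graham, L. Marsalle and V. C. Tran. Renewal in Hawkes processes with self-excitation and inhibition. arXiv:1801.04645.

\bibitem{CMM2} M. Costa, P. Maillard and A. Muraro. (Almost) complete characterization of stability of a discrete-time Hawkes process with inhibition and memory of length two. arXiv:2305.08498.

\bibitem{CMM3} M. Costa, P. Maillard and A. Muraro. Stability of discrete-time Hawkes process with inhibition: towards a general condition. arXiv:2409.01660.

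\bibitem{CMR} L. Coutin, B. Massat and A. R\'eveillac. Quantification of limit theorems for Hawkes processes. arXiv:2503.21273.

\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{vdG} S. van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23 (1995).

\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem{Hawkes} A. G. Hawkes. Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} 58 (1971).

\bibitem{HX} U. Horst and W. Xu. Functional limit theorems for Hawkes processes. arXiv:2401.11495.

\bibitem{JR15} T. Jaisson and M. Rosenbaum. Limit theorems for nearly unstable Hawkes processes. \emph{Ann. Appl. Probab.} 25 (2015).

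\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I and II. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 32 (1975) and 34 (1976).

\bibitem{Kurtz} T. G. Kurtz. Strong approximation theorems for density dependent Markov chains. \emph{Stochastic Process. Appl.} 6 (1978).

\bibitem{Lamperti} J. Lamperti. Criteria for the recurrence or transience of stochastic process. I. \emph{J. Math. Anal. Appl.} 1 (1960).

\bibitem{LXZ} C. Liu, L. Xu and A. Zhang. Scaling limits for supercritical nearly unstable Hawkes processes. 2024.

\bibitem{Massat} B. Massat. Limit theorems for non linear (compound marked) Hawkes processes. arXiv:2601.18236.

\bibitem{RL} M. B. Raad and E. L\"ocherbach. Stability for Hawkes processes with inhibition. \emph{Electron. Commun. Probab.} 25 (2020), no. 33.

\bibitem{SW} T. Shiga and S. Watanabe. Bessel diffusions as a one-parameter family of diffusion processes. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 27 (1973).

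\bibitem{Simon} L. Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations} 5 (1997).

\bibitem{Zhu} L. Zhu. Central limit theorem for nonlinear Hawkes processes. \emph{J. Appl. Probab.} 50 (2013).

\end{thebibliography}
\end{document}
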